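\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib,times}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\T}{{\mathrm{\scriptscriptstyle T}}}
\newcommand{\tF}{{\mathrm F}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\Proj}{\mathcal P}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Robust reduced-rank regression by convex programming, for every design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a regression with $n$ observations, $m$ responses, a design of rank $q$, a coefficient matrix of rank $r$ and $J$ outlying rows. She and Chen proved a nearly minimax oracle inequality for this model with no condition on the design, but their estimator is the global solution of an NP-hard problem. We construct convex estimators that run in polynomial time and satisfy an oracle inequality with leading constant one for every design. In units of the noise variance, the remainder is the minimax rate $r(q+m)+Jm+J\log(en/J)$ plus $\min(Jq,rn)$. The minimax rate is therefore attained in polynomial time, with no incoherence condition and no logarithmic loss, whenever $q$ is at most of order $m$, and whenever $q$ is of order $n$. Under Gaussian noise, $r$ and $J$ need not be known. We also show that the additional term cannot be removed in all dimensions, provided that continuous learning with errors is exponentially hard.
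\end{abstract}

\section{Introduction}

Suppose that $m$ responses and $p$ predictors are recorded on $n$ units, a few of which are anomalous. The mean-shift model for such data is
\begin{equation}\label{model}
Y=F^*+\cE,\qquad F^*=XB^*+C^*,
\end{equation}
where $X=(x_1,\ldots,x_n)^\T\in\mathbb R^{n\times p}$ is a fixed design of rank $q\ge1$, the matrix $B^*\in\mathbb R^{p\times m}$ has low rank, and $C^*\in\mathbb R^{n\times m}$ has few nonzero rows. \citet{SC} proposed to minimize
\begin{equation}\label{r4}
\tfrac12\|Y-XB-C\|_\tF^2+\sum_{i=1}^nP(\|c_i\|_2;\lambda)\quad\mbox{subject to } r(B)\le r,
\end{equation}
where $r(\cdot)$ is the rank and $c_i^\T$ is the $i$th row of $C$. Their main result, Theorem 3, allows any penalty with $P(0;\lambda)=0$ and $P(u;\lambda)\ge\lambda(u\wedge\lambda)-(u\wedge\lambda)^2/2$. It states that when $\lambda$ is a large multiple of $\sigma(m+\log n)^{1/2}$, with $\sigma$ the noise level, the fit $\hat F=X\hat B+\hat C$ of a global minimizer obeys
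\begin{equation}\label{old}
E\|\hat F-F^*\|_\tF^2\lesssim\|XB+C-F^*\|_\tF^2+\sigma^2(q+m)r+\sum_{i=1}^nP(\|c_i\|_2;\lambda)+\sigma^2
\end{equation}
for all $(B,C)$ with $r(B)\le r$. Their Theorems 4 and 5 show that the minimax risk with rank $r$ and $J$ outliers has order $\sigma^2R(r,J)$, where
\[
R(r,J)=r(q+m)+Jm+J\log(en/J).
\]

The strength of \eqref{old} is that it holds for every $X$, so that outliers may occur at points of any leverage. Its weakness is computational. With the $\ell_0$ penalty and small $\lambda$, problem \eqref{r4} includes finding the fewest equations whose deletion makes a linear system consistent, which is NP-hard even to approximate \citep{ABSS,AK}. The guarantees of She and Chen for Huber's loss and for the output of their algorithm, Theorems 6 and 8, both require regularity conditions on the design.

To our knowledge, all later minimax guarantees for efficient methods also restrict the design. Thresholding algorithms \citep{BJK,SWS} and convex estimators \citep{DTh,Th,TSW} have been analysed under restricted eigenvalue conditions or for random designs. The recent treatment of model \eqref{model} by \citet{HGD} assumes independent sub-Gaussian rows with a well-conditioned covariance. Such conditions also yield bounds for $B^*$ itself, which is not identifiable for a general $X$. For the related problem of sparse regression with a few near-dependencies among Gaussian predictors, \citet{KKMR} replace the restricted eigenvalue condition by a polynomial overhead in the sparsity. For $X=I$, see the hardness results of \citet{HM} and the bicriteria algorithms of \citet{BK}.

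We show that the design conditions can be dropped. Under Gaussian noise, one polynomial-time estimator, given only $(X,Y,\sigma)$, satisfies
\begin{equation}\label{new}
E\|\hat F-F^*\|_\tF^2\le\|XB+C-F^*\|_\tF^2+c\sigma^2\{R(r,J)+(Jq)\wedge(rn)+1\}
\end{equation}
for every $X$, every $F^*$, and every $B$ of rank $r$ and $C$ with $J$ nonzero rows. If $q\lesssim m$ or $q\gtrsim n$, the term $(Jq)\wedge(rn)$ is absorbed by $R(r,J)$. In these cases \eqref{new} improves \eqref{old} in four ways: the estimator is computable, the leading constant is one, the logarithm is optimal, and the rank is not an input. Every data set and simulation in \citet{SC} has $q\le1.5m$. It is natural to hope that $(Jq)\wedge(rn)$ can be deleted altogether. We prove that it cannot, under a hardness assumption from lattice cryptography.

Section \ref{sec:method} constructs a convex penalty from the design. Section \ref{sec:theory} gives the oracle inequalities for sub-Gaussian noise. Section \ref{sec:comp} treats computation and tuning and establishes \eqref{new}. Section \ref{sec:hard} gives the computational lower bound and states what remains open. The proofs are in the Appendix.

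We write $\|\cdot\|_\tF$, $\|\cdot\|_2$ and $\|\cdot\|_*$ for the Frobenius, spectral and nuclear norms. For a matrix $A$, let $A^+$ be its pseudoinverse, $\Proj_A$ the orthogonal projection onto its range, $J(A)$ its number of nonzero rows, and $A_\cI$ the submatrix of rows indexed by $\cI\subset[n]=\{1,\ldots,n\}$. Put $G_\cI=X_\cI^\T X_\cI$, $a\wedge b=\min(a,b)$, $\bar t=\lceil\log(en)\rceil$, and $J\log(en/J)=0$ for $J=0$. The letter $c$ denotes a positive universal constant that may change between occurrences, and $\lesssim$ hides a constant factor. Unless it is stated to be Gaussian, the noise is only assumed to satisfy
\begin{equation}\label{subg}
E\exp\langle U,\cE\rangle\le\exp(\sigma^2\|U\|_\tF^2/2)\qquad(U\in\mathbb R^{n\times m}).
\end{equation}
Running time counts arithmetic operations, elementary functions, singular value decompositions and random draws.

\section{A Convex Robustification}\label{sec:method}

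\subsection{Motivation}

An outlying row raises the rank of a matrix by at most one, whatever its size or leverage. In a matrix with about $m$ rows, one unit of rank costs about $\sigma^2m$ to estimate, which is the minimax price of an outlier. This suggests cutting the data into blocks. For $t\in[\bar t\,]$, partition $[n]$ into $\lceil n/(m+t)\rceil$ blocks $\cI$ of at most $m+t$ rows, and define
\begin{equation}\label{free}
\tilde F_t=\arg\min_F\Big\{\tfrac12\|Y-F\|_\tF^2+6\sigma(2m+2t)^{1/2}\sum_\cI\|F_\cI\|_*\Big\}.
\end{equation}
This estimator ignores the design, and so pays $r(n+m)$ for the regression part in place of $r(q+m)$.

To do better we must remove $XB^*$ before cutting. Least squares residuals are unsuitable, because they carry each outlier into every block. We instead take residuals from a fit to a small random set of rows, which we call an anchor. An outlier then reaches other blocks only if it belongs to the anchor. The difficulty is that a stable fit has to use the rows of high leverage, and these may be the outliers. We therefore arrange the rows in layers of doubling size, with the most influential rows first, and give each layer its own anchor. A row is then either seldom used or used for few blocks.

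\subsection{The penalty}\label{sec:pen}

Fix $t\in[\bar t\,]$, and let $b=2q+m+t$ and $T=\lceil n/b\rceil$.

\begin{lemma}\label{blocks}
One can compute in polynomial time a partition of $[n]$ into blocks $\cI_1,\ldots,\cI_T$ of at most $b$ rows with the following property. If $i$ lies in a block later than $\cI_j$, then $x_i$ is in the range of $G_{\cI_j}$ and $x_i^\T G_{\cI_j}^+x_i\le3$.
\end{lemma}

Let $K=\lceil\log_2T\rceil$. The layers are $\cL_0=\cI_1$ and, for $1\le k\le K$, the union $\cL_k$ of the blocks $\cI_j$ with $2^{k-1}<j\le2^k\wedge T$.

\begin{lemma}\label{anchors}
For $1\le k\le K$, one can draw in polynomial time a set $\cW_k\subset\cL_{k-1}\cup\cL_k$ such that $G_{\cL_k}\preceq2^kG_{\cW_k}$ always, and $\pr(i\in\cW_k)\le2^{2-k}$ for every $i$.
\end{lemma}

Make $H=\lceil2n\log(4n)\rceil$ independent draws $(\cW_1^h,\ldots,\cW_K^h)$, independently of the noise, and start again unless
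\begin{equation}\label{fair}
|\{h:i\in\cW_k^h\}|\le2^{3-k}H\qquad(i\in[n],\ 1\le k\le K).
\end{equation}
Define the $n\times n$ matrix $\Pi_h$, which predicts each layer from its anchor, by
\[
(\Pi_hF)_{\cL_0}=F_{\cL_0},\qquad(\Pi_hF)_{\cL_k}=X_{\cL_k}X_{\cW_k^h}^+F_{\cW_k^h}\quad(1\le k\le K).
\]

We also need to compare the predictions for different layers. Let $\mathcal N_k$ be the space of vectors $v\in\mathbb R^n$ that satisfy $X^\T v=0$ and vanish on $\cL_0\cup\cdots\cup\cL_{k-1}$. Let $Q_k$ be the orthogonal projection onto $\mathcal N_k\cap\mathcal N_{k+1}^\perp$. Then $I=\Proj_X+Q_0+\cdots+Q_K$ is an orthogonal decomposition. Finally, let $D_j$ be the coordinate projection onto $\cI_j$.

Form a list of pairs $(A_\nu,s_\nu)$ that contains, for each $h\in[H]$,
\begin{equation}\label{list}
\big(D_j(I-\Pi_h),\,2b\big)\ \ (j\in[T]),\qquad\big(\Proj_X\Pi_h,\,q+m\big),\qquad\big(Q_k\Pi_h,\,2^{k+1}b\big)\ \ (0\le k\le K).
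\end{equation}
Our estimator is
\begin{equation}\label{est}
\hat F_t=\arg\min_F\big\{\tfrac12\|Y-F\|_\tF^2+\Omega(F)\big\},\qquad\Omega(F)=\frac{6\sigma}H\sum_\nu s_\nu^{1/2}\|A_\nu F\|_*.
\end{equation}
Its analysis rests on the following deterministic result.

\begin{theorem}\label{frame}
For every design $X$, the list \eqref{list} satisfies:
\begin{itemize}
\item[(i)] $H^{-1}\sum_\nu A_\nu=I$ and $H^{-1}\sum_\nu A_\nu^\T A_\nu\preceq41I$;
\item[(ii)] $s_\nu\ge r(A_\nu)+m$ for all $\nu$, and $H^{-1}\sum_\nu e^{-s_\nu}\le2+ne^{-t}$;
\item[(iii)] $H^{-1}\sum_\nu s_\nu\,r\{A_\nu(XB+C)\}\le(q+m)r(B)+98bJ(C)$ for all $(B,C)$.
\end{itemize}
\end{theorem}

Part (i) takes the place of a restricted eigenvalue condition. Part (iii) says that each outlier costs $O(b)$, wherever it is placed.

\subsection{Connections}

Several ingredients are borrowed. Lemma \ref{blocks} combines the exchange algorithm for $D$-optimal design \citep{Fed} with greedy row deletion \citep{AB}. The sampler in Lemma \ref{anchors} is a one-sided, unweighted form of the online barrier method of \citet{CMP}, which builds on \citet{BSS} and \citet{LS}. The projections $Q_k$ are a block version of recursive residuals \citep{BDE}. The step from Theorem \ref{frame} to an oracle inequality with leading constant one follows the argument of \citet{KLT}. What is new is the layered construction, and the fact that it has all three properties in Theorem \ref{frame} for every design.

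\section{Nonasymptotic Analysis}\label{sec:theory}

In this section $Y=F^*+\cE$, where $F^*\in\mathbb R^{n\times m}$ is arbitrary and $\cE$ satisfies \eqref{subg}.

\begin{theorem}\label{oracle}
For every $X$ and $t\in[\bar t\,]$, the inequalities
\begin{align}
\|\hat F_t-F^*\|_\tF^2&\le\|XB+C-F^*\|_\tF^2+c\sigma^2\{r(B)(q+m)+J(C)(q+m+t)\}+\xi,\label{oa}\\
\|\tilde F_t-F^*\|_\tF^2&\le\|XB+C-F^*\|_\tF^2+c\sigma^2\{r(B)(n+m)+J(C)(m+t)\}+\xi\label{ob}
\end{align}
hold simultaneously for all $(B,C)$. The random variable $\xi\ge0$ does not depend on $F^*$, and $E\xi\le c\sigma^2(1+ne^{-t})$.
\end{theorem}

\begin{corollary}\label{cor}
(i) If $q\lesssim m+\log n$, then $\hat F_{\bar t}$ satisfies \eqref{old} for all $r$ and all the penalties $P$ allowed there. If $n\lesssim q+m$, so does $\tilde F_{\bar t}$.

(ii) Given $r\ge0$ and $1\le J\le n$, let $t=\lceil\log(en/J)\rceil$. Take $\hat F=\hat F_t$ if $Jq\le rn$, and $\hat F=\tilde F_t$ otherwise. Then
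\[
E\|\hat F-F^*\|_\tF^2\le\inf_{r(B)\le r,\,J(C)\le J}\|XB+C-F^*\|_\tF^2+c\sigma^2\{R(r,J)+(Jq)\wedge(rn)\}.
\]
\end{corollary}

\begin{remark}
Suppose that the noise is Gaussian, $1\le J\le n/2$, $1\le r\le q\wedge m$ and $r(q+m-r)\ge8$. Theorem 5 of \citet{SC} states that every estimator has maximal risk at least $c\sigma^2R(r,J)$ over $r(B^*)\le r$, $J(C^*)\le J$, if the nonzero singular values of $X$ are comparable. The set of means depends on $X$ only through its range, so this lower bound holds for every $X$. Hence Corollary \ref{cor}(ii) is minimax optimal, design by design, under any one of the conditions
\[
q\lesssim m+\log(en/J),\qquad n\lesssim q+m,\qquad J\lesssim r,\qquad rn\lesssim Jm.
\]
In all other cases it loses at most a factor of order $(n/m)^{1/2}$, because $(Jq)\wedge(rn)\le(n/m)^{1/2}(rq\cdot Jm)^{1/2}$.
\end{remark}

\begin{remark}
Since $\xi$ does not involve $F^*$, Theorem \ref{oracle} remains valid when the outliers are chosen by an adversary who has seen the design, the anchors and the noise.
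\end{remark}

\begin{remark}
Our estimators target the mean $F^*$, which is all that the loss of She and Chen measures. They do not return a row-sparse $\hat C$, and this is unavoidable even when $m=q$. To see why, take an integer system $X\beta=y$ in which all but $J$ equations can be satisfied. Append $m-1$ zero columns to $y$ and add noise. The distance from an integer vector to the range of an integer matrix is either zero or at least $2^{-L}$, with $L$ polynomial in the input length. So, for an exponentially small $\sigma$, any estimator with $J(\hat C)\le cJ$ and risk at most $\sigma^2$ times a polynomial finds $cJ$ equations whose deletion makes the system consistent. This is NP-hard for every constant $c$ \citep{ABSS,AK}.
\end{remark}

\section{Computation and Tuning}\label{sec:comp}

We first bound the cost of forming the penalty. Since $2^{2-k}\ge2/n$, Chernoff's inequality shows that each of the at most $2n$ nontrivial constraints in \eqref{fair} fails with probability at most $\exp\{-2H/(3n)\}\le1/(4n)$. Each attempt therefore succeeds with probability at least $1/2$. To bound the time in the worst case, one may return $Y$ after $n+m$ failures, which adds at most $\sigma^2$ to the risk.

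The objective in \eqref{est} is strongly convex. We have $H^{-1}\sum_\nu s_\nu\lesssim n+m$, so Theorem \ref{frame}(i) and the Cauchy--Schwarz inequality show that $\Omega$ is Lipschitz with constant $\ell=c\sigma\{m(n+m)\}^{1/2}$. In particular, $\|\hat F_t-Y\|_\tF\le\ell$. The projected subgradient method on this ball comes within distance $\epsilon$ of $\hat F_t$ in $O(\ell^2/\epsilon^2)$ steps, and $\epsilon=\sigma^2/\ell$ changes the risk by $O(\sigma^2)$. The number of operations is thus polynomial in $(n,m,p)$, regardless of the conditioning of $X$ and the size of the outliers. The estimator \eqref{free} needs only one singular value thresholding per block.

For Gaussian noise, the choice of estimator and of $t$ can be left to the data. Draw a matrix $Z$ of independent $N(0,1)$ entries, and put $Y'=Y+\sigma Z$ and $Y''=Y-\sigma Z$. Compute $\hat F_t$ and $\tilde F_t$ for all $t\in[\bar t\,]$ from $Y'$, with noise level $2^{1/2}\sigma$. Call the results $F_1,\ldots,F_{2\bar t}$, with $F_1=\hat F_{\bar t}$. Let $\pi_1=1/2$ and $\pi_j=1/(4\bar t-2)$ for $j>1$, and set
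\begin{equation}\label{agg}
\hat F=\sum_jw_jF_j,\qquad w_j\propto\pi_j\exp\{-\|Y''-F_j\|_\tF^2/(8\sigma^2)\},\qquad\sum_jw_j=1.
\end{equation}

\begin{theorem}\label{adapt}
Let $\cE$ have independent $N(0,\sigma^2)$ entries. For every $X$ and $F^*$, the polynomial-time estimator \eqref{agg} satisfies \eqref{new} for all $(B,C)$, with $r=r(B)$ and $J=J(C)$.
\end{theorem}

We have not tried to optimize the constants or the degree of the running time.

\section{Limits of Polynomial-Time Estimation}\label{sec:hard}

Continuous learning with errors \citep{BRST} is the following testing problem. One observes independent pairs $(g,\omega)$, where
\[
g\sim N(0,I_N),\qquad\omega=u+N^{-2}z\ \bmod2\pi,\qquad z\sim N(0,1),
\]
and $z$ is independent of $(g,u)$. Under the null hypothesis, $u$ is uniform on $[0,2\pi)$ and independent of $g$. Under the alternative, $u=(8\pi N)^{1/2}\langle g,w\rangle$ for a uniformly random unit vector $w$ shared by all pairs.

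\begin{assumption}\label{clwe}
There is $c_0>0$ such that, for all large $N$, no randomized nonuniform algorithm with running time $e^{c_0N}$ solves this problem with both error probabilities at most $1/3$.
\end{assumption}

In the normalization of \citet{BRST}, the frequency is $2N^{1/2}$ and the noise is inverse polynomial. For such parameters they give a quantum reduction from worst-case lattice problems, for which only exponential-time algorithms are known. Assumption \ref{clwe} is unproved, and we use it only in the next theorem. As is customary for this problem, we suppress finite precision.

\begin{theorem}\label{hard}
Suppose that Assumption \ref{clwe} holds and that $\cE$ has independent $N(0,1)$ entries. For every $a\in(0,1)$ and every polynomial-time estimator $\hat F$, which may be given $r$ and $J$, there is $\gamma\in(0,1/2)$ with the following property. For all large $n$, all $1\le r\le m\le n^\gamma$ and $J=\lfloor n^{1-2\gamma}\rfloor$, some design with $p\le n^a$ has
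\[
\sup_{r(B^*)\le r,\,J(C^*)\le J}E\|\hat F-XB^*-C^*\|_\tF^2\ge c\,rn.
\]
\end{theorem}

In this range $R(r,J)\lesssim r(n^a+n^{1-\gamma})$, so every polynomial-time estimator misses the minimax rate by a power of $n$. Moreover, \eqref{new} gives risk $O(rn)$, which matches the lower bound up to a constant.

Our results leave part of the range $m\ll q\ll n$ undecided. There, when $J$ is much larger than $r$ but smaller than in Theorem \ref{hard}, the bound \eqref{old} for the intractable estimator can be smaller than ours, and we do not determine the best rate attainable in polynomial time.

\appendix
\section{Proofs}

\subsection{Proof of Lemma \ref{blocks}}

Let $\mathcal R$ be the set of rows not yet assigned. If $|\mathcal R|\le b$, it is the last block. Otherwise, work in the span of $\{x_i:i\in\mathcal R\}$, which has dimension at most $q$. If this span is zero, any $b$ rows will do.

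When $G_\cI$ is invertible, adding or deleting row $i$ multiplies $\det G_\cI$ by $1\pm x_i^\T G_\cI^{-1}x_i$. The leverages $x_i^\T G_\cI^{-1}x_i$ $(i\in\cI)$ sum to at most $q$. So if $|\cI|>2q$, deleting a row of least leverage retains more than half of the determinant. Start from $\cI=\mathcal R$ and delete in this way until $|\cI|=b$. Then $\det G_\cI\ge2^{-n}\det G_{\mathcal R}$.

While some $i\in\mathcal R\setminus\cI$ has $x_i^\T G_\cI^{-1}x_i>3$, add it and then delete a row of least leverage. Each exchange more than doubles the determinant, which never exceeds $\det G_{\mathcal R}$. The process stops after at most $n$ exchanges, and the resulting $\cI$ is the next block. \qed

\subsection{Proof of Lemma \ref{anchors}}

Choose $\cI$ uniformly among the $\max(1,2^{k-2})$ blocks of $\cL_{k-1}$. Each row of $\cL_{k-1}$ is then chosen with probability at most $2^{2-k}$. Condition on $\cI$ and work in the range of $G_\cI$, which contains $x_i$ for all $i\in\cL_k$.

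Put $\delta=2^{-k}$, initialize $M=G_\cI$, and visit the rows $i\in\cL_k$ in a fixed order. At row $i$, let
\[
l=x_i^\T M^{-1}x_i,\qquad\theta=\delta\{1+(1-\delta)l\}.
\]
With probability $\theta\wedge1$, keep the row and add $(1-\delta)x_ix_i^\T$ to $M$. Otherwise subtract $\delta x_ix_i^\T$ from $M$. Let $\cW_k$ consist of $\cI$ and the kept rows.

If $\theta\ge1$, then $M$ increases and $M^{-1}$ decreases. If $\theta<1$, then $1-\theta=(1-\delta)(1-\delta l)$ shows that $\delta l<1$, so $M$ remains positive definite. In this case the Sherman--Morrison formula gives the conditional mean of the change in $M^{-1}$ as
\[
\Big\{-\frac{\theta(1-\delta)}{1+(1-\delta)l}+\frac{(1-\theta)\delta}{1-\delta l}\Big\}M^{-1}x_ix_i^\T M^{-1}=0.
\]
Thus $E(M^{-1})\preceq G_\cI^{-1}$ at every step. By Lemma \ref{blocks}, row $i$ is kept with probability at most $\delta(1+x_i^\T G_\cI^{-1}x_i)\le4\delta$. At the end $M=G_{\cW_k}-\delta G_{\cL_k}$ is positive definite, which proves the matrix inequality. \qed

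\subsection{Proof of Theorem \ref{frame}}

The inequality $G_{\cL_k}\preceq2^kG_{\cW_k^h}$ has two consequences. The rows of $X_{\cL_k}$ lie in the row space of $X_{\cW_k^h}$, so $\Pi_hX=X$. Also, $\|X_{\cL_k}X_{\cW_k^h}^+\|_2^2\le2^k$.

\emph{Part (i).} For each $h$, the matrices in \eqref{list} sum to $(I-\Pi_h)+\Pi_h=I$. For $v\in\mathbb R^n$, condition \eqref{fair} gives
\[
\frac1H\sum_h\|\Pi_hv\|_2^2\le\|v_{\cL_0}\|_2^2+\sum_{k\ge1}\frac{2^k}H\sum_h\|v_{\cW_k^h}\|_2^2\le\|v_{\cL_0}\|_2^2+8\sum_{k\ge1}\|v_{\cL_{k-1}\cup\cL_k}\|_2^2\le16\|v\|_2^2.
\]
By Minkowski's inequality, $H^{-1}\sum_h\|(I-\Pi_h)v\|_2^2\le25\|v\|_2^2$. Both $\{D_j\}$ and $\{\Proj_X,Q_0,\ldots,Q_K\}$ are orthogonal decompositions of the identity. Hence $H^{-1}\sum_\nu\|A_\nu v\|_2^2$ is the sum of these two averages, which is at most $41\|v\|_2^2$.

\emph{Part (ii).} The space $\mathcal N_{k+1}$ is the kernel of the map $v\mapsto v_{\cL_k}$ on $\mathcal N_k$, so $r(Q_k)\le|\cL_k|\le2^kb$. Together with $r(D_j)\le b$, $r(\Proj_X)=q$ and $m\le b$, this gives the first claim. The average in the second claim is at most $Te^{-2b}+1+\sum_{k\ge0}\exp(-2^{k+1}b)\le ne^{-t}+2$.

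\emph{Part (iii).} Let $F=XB+C$, let $S$ be the set of nonzero rows of $C$, and put $J=|S|$. Define $\rho_0^h=|S\cap\cL_0|$ and $\rho_k^h=|S\cap\cW_k^h|$ for $k\ge1$, and let $\bar\rho_k$ be the average of $\rho_k^h$ over $h$. The matrix $(\Pi_hC)_{\cL_k}$ has rank at most $\rho_k^h$. By \eqref{fair},
\begin{equation}\label{amort}
\sum_{k=0}^K2^k\bar\rho_k\le|S\cap\cL_0|+8\sum_{k\ge1}|S\cap(\cL_{k-1}\cup\cL_k)|\le16J.
\end{equation}
We treat the three kinds of pairs in turn.

First, $(I-\Pi_h)F=C-\Pi_hC$. This vanishes on $\cL_0$. For $k\ge1$, it has rank at most $|S\cap\cI_j|+\rho_k^h$ on each of the at most $2^{k-1}$ blocks $\cI_j\subset\cL_k$. These pairs contribute at most $2b(J+8J)=18bJ$.

Second, $\Proj_X\Pi_hF=XB+\Proj_X\Pi_hC$ has rank at most $r(B)+\sum_k\rho_k^h$. These pairs contribute at most $(q+m)r(B)+16bJ$.

Third, $Q_k\Pi_hF=Q_k\Pi_hC$, because $Q_kX=0$. The columns of $Q_k$ indexed by $\cL_0\cup\cdots\cup\cL_{k-1}$ vanish, so this matrix has rank at most $\sum_{l\ge k}\rho_l^h$. By \eqref{amort}, these pairs contribute at most
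\[
\sum_k2^{k+1}b\sum_{l\ge k}\bar\rho_l\le4b\sum_l2^l\bar\rho_l\le64bJ.
\]
Adding the three contributions completes the proof. \qed

\subsection{Proofs of Theorem \ref{oracle} and Corollary \ref{cor}}

We use two standard facts, whose proofs are included for completeness.

\begin{lemma}\label{nuc}
For $W,L,V\in\mathbb R^{n\times m}$ and $\lambda\ge0$,
\[
\langle W,V\rangle+\lambda\|L\|_*-\lambda\|L+V\|_*\le\big[2\lambda\{2r(L)\}^{1/2}+m^{1/2}(\|W\|_2-\lambda)_+\big]\|V\|_\tF.
\]
\end{lemma}

\begin{proof}
Truncating the singular values of $W$ at $\lambda$ gives $\langle W,V\rangle\le\lambda\|V\|_*+m^{1/2}(\|W\|_2-\lambda)_+\|V\|_\tF$. Let $V_2=(I-\Proj_L)V(I-\Proj_{L^\T})$ and $V_1=V-V_2$. Then $\|L+V\|_*\ge\|L\|_*+\|V_2\|_*-\|V_1\|_*$, and so $\|V\|_*+\|L\|_*-\|L+V\|_*\le2\|V_1\|_*$. Finally, $r(V_1)\le2r(L)$ and $\|V_1\|_\tF\le\|V\|_\tF$.
\end{proof}

\begin{lemma}\label{noise}
If $U$ is a fixed orthogonal projection and $s\ge r(U)+m$, then
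\[
mE(\|U\cE\|_2-6\sigma s^{1/2})_+^2\le8\sigma^2e^{-s}.
\]
\end{lemma}

\begin{proof}
Take $1/4$-nets of the unit spheres of the range of $U$ and of $\mathbb R^m$, with at most $9^s$ pairs $(u,v)$ in all. Then $\|U\cE\|_2\le2\max u^\T\cE v$. By \eqref{subg}, for $x\ge0$,
\[
\pr\{\|U\cE\|_2>\sigma(6s^{1/2}+x)\}\le9^s\exp\{-(6s^{1/2}+x)^2/8\}\le e^{-2s}e^{-x^2/8}.
\]
Integrate against $2x\,\mathrm dx$ and use $m\le e^s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{oracle}]
Condition on the anchors. Let $F=XB+C$, $\Delta=\hat F_t-F$, $\lambda_\nu=6\sigma s_\nu^{1/2}$ and $W_\nu=\Proj_{A_\nu}\cE$. Since $Y-\hat F_t$ is a subgradient of $\Omega$ at $\hat F_t$, and $H^{-1}\sum_\nu A_\nu=I$,
\begin{align*}
\langle\hat F_t-F^*,\Delta\rangle&\le\langle\cE,\Delta\rangle+\Omega(F)-\Omega(F+\Delta)\\
&=\frac1H\sum_\nu\big\{\langle W_\nu,A_\nu\Delta\rangle+\lambda_\nu\|A_\nu F\|_*-\lambda_\nu\|A_\nu F+A_\nu\Delta\|_*\big\}.
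\end{align*}
Apply Lemma \ref{nuc} to each term, and then the Cauchy--Schwarz inequality and Theorem \ref{frame}(i). The right-hand side is at most $(41\Gamma)^{1/2}\|\Delta\|_\tF\le(41\Gamma+\|\Delta\|_\tF^2)/2$, where
\[
\Gamma=\frac{16}H\sum_\nu\lambda_\nu^2\,r(A_\nu F)+\frac{2m}H\sum_\nu(\|W_\nu\|_2-\lambda_\nu)_+^2.
\]
The left-hand side equals $(\|\hat F_t-F^*\|_\tF^2+\|\Delta\|_\tF^2-\|F-F^*\|_\tF^2)/2$. Therefore
\[
\|\hat F_t-F^*\|_\tF^2\le\|F-F^*\|_\tF^2+41\Gamma.
\]
Theorem \ref{frame}(iii) bounds the first sum in $\Gamma$. The second involves neither $F$ nor $F^*$, and its mean is at most $16\sigma^2(2+ne^{-t})$ by Lemma \ref{noise} and Theorem \ref{frame}(ii). This proves \eqref{oa}.

For \eqref{ob}, repeat the argument with $H=1$, with $A_\nu$ the coordinate projections onto the blocks in \eqref{free}, and with $s_\nu=2(m+t)$. Properties (i) and (ii) of Theorem \ref{frame} are immediate. In place of (iii) we have
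\[
\sum_\nu s_\nu\,r(A_\nu F)\le2(m+t)\Big\{J(C)+r(B)\Big\lceil\frac n{m+t}\Big\rceil\Big\}\le2(m+t)J(C)+2r(B)(n+m+t),
\]
and $t\le\bar t\le n$. Take $\xi$ to be the sum of the two noise terms.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For (i), obtain $C'$ from $C$ by setting to zero the rows of norm less than $\lambda$. Since $P(u;\lambda)\ge(u\wedge\lambda)^2/2$,
\[
\lambda^2J(C')+\|C-C'\|_\tF^2\le2\sum_iP(\|c_i\|_2;\lambda).
\]
Apply Theorem \ref{oracle} to $(B,C')$ with $t=\bar t$, and use the triangle inequality. Part (ii) follows from Theorem \ref{oracle} because $ne^{-t}\le J$ and $t\le2\log(en/J)$.
\end{proof}

\subsection{Proof of Theorem \ref{adapt}}

We use the following result of \citet{DT}. Suppose that $y\sim N(f,\tau^2I)$, that the vectors $f_j$ are fixed, and that $\pi$ is a probability vector. Let $\hat f$ be the average of the $f_j$ with weights proportional to $\pi_j\exp\{-\|y-f_j\|_2^2/(4\tau^2)\}$. Then $E\|\hat f-f\|_2^2\le\min_j\{\|f_j-f\|_2^2+4\tau^2\log(1/\pi_j)\}$.

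The matrices $Y'$ and $Y''$ are independent, with mean $F^*$ and independent Gaussian entries of variance $2\sigma^2$. Conditioning on $Y'$ and the anchors, we obtain
\[
E\|\hat F-F^*\|_\tF^2\le\min_j\{E\|F_j-F^*\|_\tF^2+8\sigma^2\log(1/\pi_j)\}.
\]
If $J=0$, take $j=1$ and use \eqref{oa}. If $J\ge1$, take the estimator in Corollary \ref{cor}(ii), and note that $\log(1/\pi_j)\le\log(4\bar t)\lesssim\log(en)\le J\log(en/J)$. \qed

\subsection{Proof of Theorem \ref{hard}}

We turn an accurate estimator into a test. Cosine responses were used for this purpose by \citet{SZB}, and polynomial features by \citet{Ti}. The change of noise distribution by rejection sampling from an approximate deconvolution kernel is in the spirit of \citet{LBP}.

\emph{Step 1: constants.} Let the estimator run in time at most $n^{d_0}$ when $p,m\le n$. Choose $\alpha\in(0,1/10]$ with $\alpha(d_0+4)\le c_0$, and let $N=\lceil\alpha^{-1}\log n\rceil$. Then $n\le e^{N/10}$ and $n^{d_0+4}\le e^{c_0N}$. Choose $\eta\in(0,1)$ with $\eta\log(e+e/\eta)\le a\alpha/2$, and set
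\[
d=\lfloor\eta N\rfloor,\qquad\zeta=\eta e^{-1-1/\eta},\qquad\gamma=\zeta^2/(64\pi).
\]
For large $n$, the number of monomials of degree at most $d$ in $N$ variables is $\binom{N+d}d\le(e+e/\eta)^{\eta N}\le n^a$. The Taylor polynomial $p_d$ of the cosine of degree $d$ satisfies
\begin{equation}\label{taylor}
|\cos u-p_d(u)|\le\{e\zeta N/(d+1)\}^{d+1}\le e^{-N}\qquad(|u|\le\zeta N).
\end{equation}
For $u\sim N(0,8\pi N)$,
\begin{equation}\label{tail}
\pr(|u|>\zeta N)\le2\exp\{-\zeta^2N/(16\pi)\}\le2n^{-4\gamma}.
\end{equation}

\emph{Step 2: Gaussian responses.} Let $\phi$ be the standard normal density, and put $f_y(u)=\phi(y-\cos u)$ and $\tau=N^{-2}$. Suppose that $|y|\le N^{1/2}$. For real $u$ and complex $u'$ with $|u'-u|\le N^{-1/2}$, we have $|\cos u'-\cos u|\le2N^{-1/2}$, and hence $|f_y(u')|\le e^6f_y(u)$. Cauchy's estimate and $(2j)!/j!\le(2j)^j$ give
\begin{equation}\label{cauchy}
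\frac{(\tau^2/2)^j}{j!}|f_y^{(2j)}(u)|\le e^6(\tau^2Nj)^jf_y(u)\le e^6(2N^{-2})^jf_y(u)\qquad(1\le j\le N+1).
\end{equation}
Define $\kappa_s(y,u)=\sum_{j=0}^N(-s/2)^jf_y^{(2j)}(u)/j!$, which can be evaluated in time polynomial in $N$. By \eqref{cauchy}, $0\le\kappa_{\tau^2}(y,u)\le2f_y(u)$ for large $N$. For $z\sim N(0,1)$, the heat equation makes the derivative telescope:
\[
\frac{\mathrm d}{\mathrm ds}E\kappa_s(y,u+s^{1/2}z)=\frac{(-s/2)^N}{2\,N!}Ef_y^{(2N+2)}(u+s^{1/2}z).
\]
Integrating over $[0,\tau^2]$ and using \eqref{cauchy} with $j=N+1$, we get, for large $N$,
\begin{equation}\label{deconv}
|E\kappa_{\tau^2}(y,u+\tau z)-f_y(u)|\le e^{-N}.
\end{equation}

Given a pair $(g,\omega)$, draw $y\sim N(\cos\omega,1)$. Discard the pair if $|y|>N^{1/2}$, and otherwise retain it with probability $\kappa_{\tau^2}(y,\omega)/\{2f_y(\omega)\}$. By \eqref{deconv} and the Gaussian tail bound, the subdensity of a retained $y$ given $(g,u)$ is within $e^{-N/3}$ of $f_y(u)/2$ in $L_1$. So $3n$ pairs yield $n$ retained ones with probability $1-o(1)$. Given $w$, the law of the retained triples $(g_i,u_i,y_i)_{i\le n}$ is within $O(ne^{-N/3})=o(1)$ in total variation of an ideal law. Under the ideal law the triples are independent, $(g_i,u_i)$ has its original distribution, and $y_i\sim N(\cos u_i,1)$ given $(g_i,u_i)$. Also, with probability $1-o(1)$ all $3n$ pairs have $|z|\le N$, so that $|\cos\omega_i-\cos u_i|\le1/N$.

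\emph{Step 3: the test.} Let $x_i$ list the monomials of degree at most $d$ in $g_i$. Choose $j_0$ uniformly from $[r]$ and place $(y_i)$ in column $j_0$ of $Y$. For every other $j\in[r]$, draw an independent uniform unit vector $w_j$, put $u_{ij}=(8\pi N)^{1/2}\langle g_i,w_j\rangle$, and draw $Y_{ij}\sim N(\cos u_{ij},1)$. Write $u_{ij_0}=u_i$. Fill the last $m-r$ columns with standard Gaussian noise.

Run the estimator, and let $\hat f$ be column $j_0$ of $\hat F$, clipped to $[-1,1]$. Let $v=E\,\mathrm{var}(\cos u\mid\cos u+z)$ for independent uniform $u$ and standard normal $z$. This is a positive universal constant. Reject the null hypothesis if
\[
\sum_i(\hat f_i-\cos\omega_i)^2\le vn/2.
\]
The test takes time at most $n^{d_0+4}\le e^{c_0N}$. By Step 2, its statistic is within $4n/N$ of $V=\sum_i(\hat f_i-\cos u_i)^2$ with probability $1-o(1)$, and it suffices to study $V$ under the ideal law.

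Under the null hypothesis, condition on $X$, $Y$, $j_0$ and the randomization of the estimator. The $u_i$ are then independent, and the law of $u_i$ depends only on $y_i$. Thus $V$ has conditional mean at least $\sum_i\mathrm{var}(\cos u_i\mid y_i)=vn+o_p(n)$ and conditional variance $O(n)$. The test rejects with probability $o(1)$.

Under the alternative, call row $i$ bad if $|u_{ij}|>\zeta N$ for some $j\le r$. By \eqref{tail}, the expected number of bad rows is at most $2n^{1-3\gamma}$, so there are at most $J$ of them with probability $1-o(1)$. In all other rows, replace the mean $\cos u_{ij}$ by $p_d(u_{ij})$. By \eqref{taylor}, this moves the mean matrix by at most $ne^{-N}$ in Frobenius norm, and so changes the law of $Y$ by $o(1)$ in total variation. The new mean is $XB^*+C^*$, where $B^*$ has at most $r$ nonzero columns and $C^*$ is supported on the bad rows.

Suppose that the supremum in the theorem is at most $vrn/20$ for every design with $p\le n^a$. The index $j_0$ is independent of $(X,Y,B^*,C^*)$. Hence the loss in column $j_0$, restricted to the event of at most $J$ bad rows, has expectation at most $vn/20$. By Markov's inequality, $V\le vn/4+o(n)$ with probability at least $4/5-o(1)$. Both error probabilities of the test are then below $1/3$ for large $n$, contradicting Assumption \ref{clwe}. The theorem follows with $c=v/20$. \qed

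\end{document}
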